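\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}

\title{Conics and secant defective varieties of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract:} Mu\~noz, Sierra and Sol\'a Conde showed that a smooth non-degenerate $n$-fold in $\P^N$, $N\geq\max\{\binom{n+2}{2}-2,\,2n+1\}$, which projects isomorphically into $\P^{2n}$ is the quadratic Veronese variety or a projection of it from a point. We give a short proof, which reads a parametrization by quadrics off the fourth order Taylor expansion of the variety at one point. It uses no induction, no classification theorem and no Mori theory.

\section{Introduction}\label{sec:intro}

The secant lines of a smooth complex $n$-fold $X\subset\P^N$ fill up a variety $SX$ of dimension at most $2n+1$. When $N\geq 2n+1$, an isomorphic projection of $X$ into $\P^{2n}$ exists exactly when $\dim(SX)\leq 2n$, and one would like to know which varieties behave in this way. Severi \cite{S} proved that the only such surface is the Veronese surface, and threefolds were classified by Scorza \cite{Sc} and Fujita \cite{Fu}. In any dimension, Zak \cite[Chs.~V, VI]{Z} obtained the bound
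\[
N\leq N(n):=\binom{n+2}{2}-1,
\]
which is attained only by the Veronese variety $v_2(\P^n)$. The next case was settled by Mu\~noz, Sierra and Sol\'a Conde \cite[Thm.~1.3]{MSS}:

\begin{theorem}\label{thm:A}
Let $X\subset\P^N$ be a smooth, irreducible, non-degenerate complex projective $n$-fold with $N\geq\max\{N(n)-1,2n+1\}$. Suppose that $X$ projects isomorphically into $\P^{2n}$. Then either
\begin{itemize}
\item[{\rm (a)}] $X=v_2(\P^n)\subset\P^{N(n)}$, or
\item[{\rm (b)}] $N=N(n)-1$, and $X$ is an isomorphic projection of $v_2(\P^n)$ or the projection $B^n$ of $v_2(\P^n)$ from one of its points.
\end{itemize}
\end{theorem}

They derive it from a statement on the image $X_k$ of $X$ under the projection from the span of $k$ general tangent spaces \cite[Thm.~1.4]{MSS}. Here $S^kX$ is the variety swept out by the $(k+1)$-secant $k$-spaces.

\begin{theorem}\label{thm:B}
Let $X\subset\P^N$ be a smooth, irreducible, non-degenerate complex projective $n$-fold with $\dim(SX)\leq 2n$, and let $k\geq1$ satisfy $S^kX\neq\P^N$. If $X_k=v_2(\P^{n-k})\subset\P^{N(n-k)}$, then $X$ is as in Theorem \ref{thm:A}{\rm (a)}. If $X_k$ is a projection of $v_2(\P^{n-k})$ into $\P^{N(n-k)-1}$, then $X$ is as in Theorem \ref{thm:A}{\rm (b)}.
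\end{theorem}

The proof in \cite{MSS} is an induction on $n$. It rests on the classifications of Severi and Scorza, on the superadditivity of secant defects, and on theorems of Del Pezzo, C.~Segre and B.~Segre. Han \cite{H} later classified the whole range $N\geq N(n)-(n-2)$. He shows, through Scorza's Lemma, that two general points of $X$ lie on a conic of $X$. He then applies the classification of conic-connected manifolds by Ionescu and Russo \cite{IR}, which depends on Mori theory, and excludes the prime Fano case by further results on families of lines.

We deduce both theorems from the following one. Its statement is contained in Han's classification; our contribution is a direct proof.

\begin{theorem}\label{thm:C}
Let $X\subset\P^N$ be a smooth, irreducible, non-degenerate complex projective $n$-fold with $n\geq2$ and $\dim(SX)\leq 2n$. If $N\geq N(n)-(n-2)$, then $X$ is the closure of the image of a rational map $\P^n\dashrightarrow\P^N$ given by $N+1$ linearly independent quadrics.
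\end{theorem}

Like Han, we first find conics on $X$. We then observe that the conic through a fixed point with tangent vector $v$ is determined by two linear equations whose coefficients are polynomials in $v$. These equations degenerate only in codimension at least two. So their solutions are polynomials as well, and they provide the required quadrics. For $N=N(n)$, the passage from conics to the Veronese variety is a case of a theorem of Bompiani, which Tr\'epreau \cite{Tr} proved and strengthened by power series and divisibility arguments. Our computation is in the same spirit, but allows the second fundamental form to have a kernel.

Beyond basic algebraic geometry we use only Terracini's Lemma and the Trisecant Lemma. The other known ingredients are credited where they appear and are proved in full.

Section \ref{sec:prelim} relates tangential projections to the second fundamental form, whose kernel is studied in Section \ref{sec:kernel}. Theorem \ref{thm:C} is proved in Section \ref{sec:C}, and Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:AB}.

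\section{Preliminaries}\label{sec:prelim}

From now on $X\subsetneq\P^N$ is a smooth, irreducible, non-degenerate complex projective variety of dimension $n$ with $\dim(SX)\leq2n$. We write $T_xX$ for its projective tangent space at $x$, $\langle\ \rangle$ for linear span, $\widehat Y$ for the affine cone over $Y$, and $\P(V)$ for the space of lines in a vector space $V$.

\subsection{Secant and tangent varieties}

The two classical facts that we quote are the following.

\begin{lemma}[Terracini's Lemma \cite{T}]\label{lem:terracini}
For general $x_0,\dots,x_k\in X$ one has $\dim(S^kX)=\dim\langle T_{x_0}X,\dots,T_{x_k}X\rangle$.
\end{lemma}

\begin{lemma}[Trisecant Lemma]\label{lem:trisecant}
If $N\geq n+2$, the line through two general points of $X$ contains no other point of $X$.
\end{lemma}

See \cite[p.~110]{ACGH} for curves; a general linear section reduces Lemma \ref{lem:trisecant} to that case. The next lemma is a well known consequence of the connectedness theorem of Fulton and Hansen \cite{FH}, but it can also be checked directly.

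\begin{lemma}\label{lem:tan}
$SX$ coincides with $TX:=\bigcup_{x\in X}T_xX$.
\end{lemma}

\begin{proof}
The set $TX$ is closed and lies in $SX$. The difference map $\widehat X\times\widehat X\to\widehat{SX}$ is dominant, and $\dim(\widehat{SX})<2n+2$. Its fiber over a general $p$ is therefore an affine variety of positive dimension, hence unbounded. So there are $a_i\in\widehat X$ with $a_i-p\in\widehat X$ and $|a_i|\to\infty$. Along a subsequence, $a_i/|a_i|$ and $(a_i-p)/|a_i|$ converge to the same point $a\neq0$ of $\widehat X$, and the chords joining them all have direction $p$. As $\widehat X$ is smooth at $a$, the vector $p$ is tangent to $\widehat X$ at $a$. Thus $[p]\in TX$.
\end{proof}

\subsection{Tangential projections and the second fundamental form}

Given $x\in X$, write $\P^N=\P(\C\oplus V\oplus M)$ with $x=[1:0:0]$ and $T_xX=\P(\C\oplus V)$. Near $x$, the variety $X$ is the graph $\{[1:u:f(u)]\}$ of a holomorphic map
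\[
f(u)=q(u)+f_3(u)+f_4(u)+\cdots
\]
from a neighborhood of $0\in V$ to $M$, where $q,f_3,f_4,\dots$ are homogeneous of degrees $2,3,4,\dots$. We use the same letters for the associated symmetric multilinear maps, so that $q(v)=q(v,v)$. The map $q$ is the {\it second fundamental form} at $x$. We denote by $K$ the kernel of the linear map $S^2V\to M$, $vw\mapsto q(v,w)$.

The {\it tangential projection} $\pi_x:X\dashrightarrow\P(M)$ is the projection from $T_xX$. It sends $[1:u:f(u)]$ to $[f(u)]$. Let $W_x$ be the closure of its image. The following description of $W_x$ is known (cf.\ \cite[\S1]{H}, \cite{Ru}).

\begin{lemma}\label{lem:II}
For general $x\in X$ we have $\widehat W_x=\overline{\{q(v)\mid v\in V\}}$, and $K$ has dimension $\epsilon:=N(n)-N$. In particular $\epsilon\geq0$.
\end{lemma}

\begin{proof}
Since $q(v)=\lim_{t\to0}f(tv)/t^2$, the irreducible cone $\widehat W_x$ contains the image of $q:V\to M$. This image has dimension $r:=\dim q(v,V)$, with $v$ general.

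The variety $TX$ is parametrized by $(u,v)\mapsto(u+v,\,f(u)+df_u(v))$. The differential of this map at $(0,v)$ is $(u',v')\mapsto(u'+v',\,2q(v,u'))$, of rank $n+r$. As $x$ and $v$ are general, $\dim(TX)=n+r$. On the other hand, a general $T_yX$ projects onto a general tangent space of $W_x$, so $\dim(SX)=n+\dim(\widehat W_x)$ by Lemma \ref{lem:terracini}. Lemma \ref{lem:tan} now gives $r=\dim(\widehat W_x)$, and the first assertion follows.

Since $X$ is non-degenerate, $\widehat W_x$ spans $M$. Hence $S^2V\to M$ is onto, and $\dim(K)=\binom{n+1}{2}-(N-n)=\epsilon$.
\end{proof}

Thus both $\pi_x$ and $v\mapsto[q(v)]$ dominate $W_x$. By generic smoothness, to a general $y\in X$ there corresponds a general $v\in V$ such that
\begin{equation}\label{eq:tangent}
\pi_x(y)=[q(v)],\qquad \pi_x(T_yX)=T_{\pi_x(y)}W_x=\P\big(q(v,V)\big).
\end{equation}

\section{The kernel of the second fundamental form}\label{sec:kernel}

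In this section and the next we assume, as in Theorem \ref{thm:C}, that $\epsilon\leq n-2$. Note that then $N-n\geq\binom n2+2$, so Lemma \ref{lem:trisecant} applies. Part (b) below is the dimension count in the proof of \cite[Thm.~2.1]{H}.

\begin{lemma}\label{lem:kernel}
Let $x\in X$ be general.
\begin{itemize}
\item[{\rm (a)}] The closed cone $Z=\{v\in V\mid q(v,\cdot):V\to M\mbox{ is not injective}\}$ has codimension at least $2$ in $V$. In particular $\dim(W_x)=n-1$.
\item[{\rm (b)}] If $v,w\in V$ are linearly independent, then $q(v,V)\neq q(w,V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By unique factorization, the multiplication $\P(V)\times\P(V)\to\P(S^2V)$ has finite fibers. So the preimage of $\P(K)$ has dimension at most $\epsilon-1$. Its first projection is $\P(Z)$, whence $\dim(Z)\leq\epsilon\leq n-2$. The dimension of $W_x$ is then given by (\ref{eq:tangent}).

(b) The subspace $vV+wV\subset S^2V$ has dimension $2n-1$. So its image $q(v,V)+q(w,V)$ has dimension at least $2n-1-\epsilon>n$.
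\end{proof}

Put $\Lambda_{xy}=\langle T_xX,T_yX\rangle$.

\begin{corollary}\label{cor:U}
There is a dense open set $U\subset X\times X$, stable under exchange of the factors, such that for all $(x,y),(x,z)\in U$:
\begin{itemize}
\item[{\rm (a)}] $y\notin T_xX$, $\langle x,y\rangle\cap X=\{x,y\}$ and $\dim(\Lambda_{xy})=2n$;
\item[{\rm (b)}] $\pi_x(y)=\pi_x(z)$ if and only if $\Lambda_{xy}=\Lambda_{xz}$.
\end{itemize}
\end{corollary}

\begin{proof}
For a general pair $(x,y)$, Lemma \ref{lem:kernel} holds at $x$, we have $y\notin T_xX$, the line $\langle x,y\rangle$ contains no third point of $X$, and (\ref{eq:tangent}) holds for some $v\notin Z$. Take a dense open set of such pairs and intersect it with its transpose to get $U$.

The space $\Lambda_{xy}$ is the cone with vertex $T_xX$ over $T_{\pi_x(y)}W_x=\P(q(v,V))$. So it has dimension $2n$ and is determined by $\pi_x(y)$. Conversely it determines $q(v,V)$, hence $[v]$ by Lemma \ref{lem:kernel}(b), hence $\pi_x(y)=[q(v)]$.
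\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

For $y\in X$ write $U_y=\{z\in X\mid(y,z)\in U\}$. Fix a general point $x\in X$. Steps 1 and 2 prove the case of Scorza's Lemma that we need, along the classical lines (cf.\ \cite{Sc}, \cite{Ru}, \cite{CCR}).

\medskip
\noindent\emph{Step 1: For general $v\in V$ there is an irreducible curve $C_v\subset X$ which has a branch at $x$ tangent to $v$, is contracted by $\pi_x$, and meets $U_x$.}

Blow up $X$ at $x$, with exceptional divisor $E=\P(V)$. The formula $[f(tv)]=[q(v)+tf_3(v)+\cdots]$ shows that $\pi_x$ becomes regular at a general $[v]\in E$, and that its restriction to $E$ is $[v]\mapsto[q(v)]$. This restriction dominates $W_x$, which has dimension $n-1$, so it is a local isomorphism at a general $[v]$. Hence, near $[v]$, the fiber of $\pi_x$ through $[v]$ is a smooth curve transversal to $E$. Let $C_v$ be the Zariski closure of its image in $X$. It meets $U_x$, because the strict transform of $X\setminus U_x$ does not contain the general point of $E$.

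\medskip
\noindent\emph{Step 2: $C_v$ is a smooth conic.}

Fix $y\in C_v\cap U_x$. Then $x\in C_v\cap U_y$, so a general $z\in C_v$ lies in $U_x\cap U_y$. We apply Corollary \ref{cor:U} twice. From $\pi_x(z)=\pi_x(y)$ we get $T_zX\subset\Lambda_{xy}$. Therefore $\Lambda_{yz}\subset\Lambda_{yx}$, and equality holds since both have dimension $2n$. This in turn gives $\pi_y(z)=\pi_y(x)$. Consequently
\[
C_v\subset\langle T_xX,y\rangle\cap\langle T_yX,x\rangle .
\]
These two spaces have dimension $n+1$ and span $\Lambda_{xy}$, so they meet in a plane. In that plane the line $\langle x,y\rangle$ meets $C_v$ only at $x$ and $y$. Both intersections have multiplicity one, as the line is tangent to $X$ at neither point. So the irreducible curve $C_v$ has degree $2$.

\medskip
\noindent\emph{Step 3: The equations that determine $C_v$.}

Being a smooth conic through $x$ tangent to $v$, the curve $C_v$ has a parametrization $t\mapsto[1+at+ct^2:tv+t^2b:t^2m]$ with $a,c\in\C$, $b\in V$ and $m\in M$. Replacing $t$ by $t/(1-at/2)$ and clearing denominators, we may assume that $a=0$:
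\begin{equation}\label{eq:conic}
t\longmapsto[\,1+ct^2:tv+t^2b:t^2m\,].
\end{equation}
Since $C_v\subset X$, division by $1+ct^2$ yields
\[
f\big(tv+t^2b-ct^3v+O(t^4)\big)=t^2m-ct^4m+O(t^5).
\]
The coefficients of $t^2$ give $m=q(v)$. Those of $t^3$ and $t^4$ then give
\begin{align}
2q(v,b)&=-f_3(v),\label{eq:b}\\
c\,q(v)&=q(b)+3f_3(v,v,b)+f_4(v).\label{eq:c}
\end{align}

\medskip
\noindent\emph{Step 4: $b$ and $c$ are homogeneous quadratic polynomials in $v$.}

Consider a system of linear equations $A(v)h=g(v)$, where the entries of $A$ and $g$ are polynomials on $V$ and $A(v)$ is injective for all $v\notin Z$. Suppose that it is solvable for general $v$. The augmented matrix then has dependent columns for every $v$, so there is a unique solution $h(v)$ for every $v\notin Z$. By Cramer's rule $h$ is regular on $V\setminus Z$. Since $Z$ has codimension at least $2$, $h$ is a polynomial map.

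This applies to (\ref{eq:b}), by the definition of $Z$, so $b=b(v)$ is polynomial. It then applies to (\ref{eq:c}), because $q(v)\neq0$ for $v\notin Z$, so $c=c(v)$ is polynomial. By uniqueness of the solutions, $b(\lambda v)=\lambda^2b(v)$ and $c(\lambda v)=\lambda^2c(v)$.

\medskip
\noindent\emph{Step 5: Conclusion.}

By Step 4, the rational map
\[
\Phi:\P(\C\oplus V)\dashrightarrow\P^N,\qquad [s:v]\longmapsto[\,s^2+c(v):sv+b(v):q(v)\,],
\]
is given by quadrics. For general $v$, the map $t\mapsto\Phi[1:tv]$ is the parametrization (\ref{eq:conic}) of $C_v$, so $\Phi$ takes values in $X$. It is an immersion at $[1:0]$, so its image is dense in $X$. Its $N+1$ components are linearly independent because $X$ is non-degenerate. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

We first make Theorem \ref{thm:C} explicit for $\epsilon\leq1$.

\begin{corollary}\label{cor:small}
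If $\epsilon=0$ and $n\geq2$, then $X$ is as in Theorem \ref{thm:A}{\rm (a)}. If $\epsilon=1$ and $n\geq3$, then $X$ is as in Theorem \ref{thm:A}{\rm (b)}.
\end{corollary}

\begin{proof}
If $\epsilon=0$, the quadrics of Theorem \ref{thm:C} form a basis of the space of all quadrics. If $\epsilon=1$, they span a hyperplane of it, so $X$ is the projection of $v_2(\P^n)$ from a point $p\in\P(S^2\C^{n+1})$. If $p$ has rank $1$, then $X=B^n$. If $p$ has rank at least $3$, it lies off the secant variety of $v_2(\P^n)$ and the projection is an isomorphism.

If $p$ had rank $2$, we could take the quadrics to be all the quadratic monomials in $t_0,\dots,t_n$ except $t_0t_1$. The affine chart of $X$ corresponding to $t_0^2$ would have coordinate ring
\[
R=\C[\,t_1^2,\ t_i,\ t_1t_i\mid 2\leq i\leq n\,]\subset\C[t_1,\dots,t_n].
\]
The fraction $t_1=t_1t_2/t_2$ is integral over $R$ but does not belong to $R$. So $X$ would not be normal, contrary to its smoothness.
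\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The center of the isomorphic projection has dimension $N-2n-1\geq0$ and misses $SX$, so $\dim(SX)\leq2n$. By Lemma \ref{lem:II} and the hypothesis, $\epsilon$ is $0$ or $1$. The inequality $N(n)-\epsilon\geq2n+1$ forces $n\geq2$ in the first case and $n\geq3$ in the second. Now apply Corollary \ref{cor:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The target of the projection onto $X_k$ has dimension $N(n-k)-e$, where $e=0$ in the first case and $e=1$ in the second. Since $S^kX\neq\P^N$, Lemma \ref{lem:terracini} shows that $X_k$ does not fill the target. As $X_k$ is irreducible and non-degenerate, $N(n-k)-e\geq2$. Hence $n-k\geq1+e$, and so $n\geq2+e$. By Corollary \ref{cor:small} it remains to prove that $\epsilon=e$.

Let $x,x_2,\dots,x_k$ be the general points that define the projection. Let $v_2,\dots,v_k\in V$ correspond to $x_2,\dots,x_k$ as in (\ref{eq:tangent}). They span a general subspace $L\subset V$ of dimension $k-1$, and the target is the projectivization of
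\[
M\Big/\sum_{i=2}^kq(v_i,V)\;=\;S^2(V/L)\big/K',
\]
where $K'$ is the image of $K$ in $S^2(V/L)$. Since $\dim S^2(V/L)=N(n-k)+1$, we get $\dim(K')=e$.

Regard $K$ as an $\epsilon$-dimensional space of quadratic forms on $V^*$. Then $K'$ is its restriction to the general subspace $L^\perp$, of dimension $n-k+1\geq2$. This subspace contains two general vectors of $V^*$, and these impose $\min\{2,\epsilon\}$ independent conditions on $K$. Therefore $\min\{2,\epsilon\}\leq e\leq\epsilon$. As $e\leq1$, we conclude that $\epsilon=e$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}. Grundlehren Math. Wiss. 267 (Springer, 1985).

\bibitem[CCR]{CCR} L. Chiantini, C. Ciliberto and F. Russo, `On secant defective varieties, in particular of dimension 4', \emph{Math. Z.} 311 (2025), article 51.

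\bibitem[Fu]{Fu} T. Fujita, `Projective threefolds with small secant varieties', \emph{Sci. Papers College Gen. Ed. Univ. Tokyo} 32 (1982) 33--46.

\bibitem[FH]{FH} W. Fulton and J. Hansen, `A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings', \emph{Ann. of Math.} 110 (1979) 159--166.

\bibitem[H]{H} K. Han, `Classification of secant defective manifolds near the extremal case', \emph{Proc. Amer. Math. Soc.} 142 (2014); arXiv:1108.4264.

\bibitem[IR]{IR} P. Ionescu and F. Russo, `Conic-connected manifolds', \emph{J. Reine Angew. Math.} 644 (2010); arXiv:math/0701885.

\bibitem[MSS]{MSS} R. Mu\~noz, J.C. Sierra and L.E. Sol\'a Conde, `Tangential projections and secant defective varieties', \emph{Bull. London Math. Soc.} 39 (2007); arXiv:0707.1429.

\bibitem[Ru]{Ru} F. Russo, \emph{On the geometry of some special projective varieties}. Lecture Notes of the Unione Matematica Italiana 18 (Springer, 2016).

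\bibitem[Sc]{Sc} G. Scorza, `Determinazione delle variet\`a a tre dimensioni di $S_r$, $r\geq7$, i cui $S_3$ tangenti si tagliano due a due', \emph{Rend. Circ. Mat. Palermo} 25 (1908).

\bibitem[S]{S} F. Severi, `Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni e ai suoi punti tripli apparenti', \emph{Rend. Circ. Mat. Palermo} 15 (1901) 33--51.

\bibitem[T]{T} A. Terracini, `Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha dimensione minore dell'ordinario', \emph{Rend. Circ. Mat. Palermo} 31 (1911) 392--396.

\bibitem[Tr]{Tr} J.-M. Tr\'epreau, `Une nouvelle caract\'erisation des vari\'et\'es de Veronese', arXiv:1012.1008 (2010).

\bibitem[Z]{Z} F.L. Zak, \emph{Tangents and secants of algebraic varieties}. Translations of Mathematical Monographs 127 (American Mathematical Society, 1993).

\end{thebibliography}

\end{document}
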